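\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\bP}{{\bf P}}
\newcommand{\HH}{{\rm H}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{D-affine surfaces in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth projective D-affine surfaces in characteristic 2.
Apart from $\bP^1\times\bP^1$, they are exactly the smooth finite purely inseparable
covers of $\bP^2$ whose structure sheaf has no higher cohomology.
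The covers other than $\bP^2$ itself are fake projective planes of two kinds, and both kinds occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$ of
characteristic $p\geq 0$, and let $\cD_X$ be its sheaf of differential operators in the
sense of Grothendieck. By a $\cD_X$-module we mean a left module which is quasi-coherent
over $\cO_X$. One calls $X$ \emph{D-affine} if every $\cD_X$-module is generated over $\cD_X$ by its global
sections and has no higher cohomology. For $p=0$, flag varieties are D-affine by
Beilinson--Bernstein \cite{BB}, and they are conjectured to be the only examples.
Products of projective spaces are D-affine for all $p$ (Haastert \cite{H}, Thomsen \cite{Th}).
Langer \cite{L} proved that for $p=0$ and for $p>7$ the only D-affine surfaces are $\bP^2$ and
$\bP^1\times\bP^1$ (for rational surfaces, see also Rumynin \cite{R}).
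For $p=2$ this fails: the recent preprint \cite{CP} exhibits a D-affine surface of general type.

We determine which surfaces are D-affine for $p=2$. A morphism is called \emph{radicial} if it is finite,
surjective and purely inseparable. A \emph{fake projective plane} is a smooth projective surface with
$K_X$ ample, $K_X^2=9$ and $\HH^1(X,\cO_X)=\HH^2(X,\cO_X)=0$.

\begin{theorem}\label{thm}
Let $X$ be a smooth projective surface in characteristic $2$. Then $X$ is D-affine if and only if
either $X\cong\bP^1\times\bP^1$, or $X$ admits a radicial morphism to $\bP^2$ and
$\HH^1(X,\cO_X)=\HH^2(X,\cO_X)=0$.

More precisely, a D-affine surface other than $\bP^2$ and $\bP^1\times\bP^1$ is a fake projective
plane with an ample foliation $F\subset T_X$. For every fake projective plane $X$ with an ample
foliation $F$ we have $F^2\in\{1,9\}$, and
\begin{enumerate}
\item[(i)] if $F^2=9$, then $X$ is D-affine;
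\item[(ii)] if $F^2=1$, then $X/F$ has seven nodes and carries a unique ample foliation, and $X$ is
D-affine if and only if the quotient of $X/F$ by this foliation is a K3 surface with seven singular
points of type $A_3$.
\end{enumerate}
Both values of $F^2$ occur on D-affine surfaces.
\end{theorem}

Thus, for surfaces in characteristic 2, the conjecture holds up to universal homeomorphism.
We do not treat $p=3,5,7$.

The proof passes to successive quotients of $X$ by foliations of positive degree.
As in \cite{L}, global differential operators force the tangent sheaf to be unstable.
We apply this on singular radicial images of $X$ as well (Lemma \ref{positive}), which reduces the
problem to fake projective planes (Proposition \ref{fake}).
If $F^2=9$, the second quotient is $\bP^2$ or $\bP(1,1,4)$ (Proposition \ref{nine}).
The main case is $F^2=1$, where the second quotient has numerically trivial canonical class.
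If it is a K3 surface, two more quotients lead to $\bP^2$ or $\bP(1,1,4)$ (Proposition \ref{a=7}).
Otherwise, the 2-divisibility of certain sets of nodes shows that its tangent sheaf is semistable, and $X$ is not
D-affine (Proposition \ref{a=3}). Examples are given in Section \ref{s:ex}, and the proof is
assembled in Section \ref{s:pf}.

Radicial morphisms are already used to establish D-affinity in \cite[Section 3]{CP}, and we claim no
novelty for the sufficient condition (Proposition \ref{sufficient}). Quotients of K3 surfaces like the one in
Section \ref{ss:9} go back to Ekedahl \cite{E}. The idea of splitting the tangent sheaf of an inseparable
double cover and studying its vector fields at the nodes is taken from the theory of Enriques
surfaces \cite{EHS}. What is new here is the necessity of the condition, together with the construction for $F^2=1$.

\subsection*{Notation}
From now on $p=2$, and surfaces are normal and projective unless stated otherwise. We write $V^0$ for the smooth
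locus of $V$, $T_V$ for the sheaf of derivations, and $V^{(2)}$ for the Frobenius twist.
We identify reflexive sheaves of rank one with Weil divisor classes, written additively. The symbols $\sim$
and $\equiv$ denote linear and numerical equivalence. A node is a singular point of type $A_1$.

Radicial morphisms preserve the \'etale Betti numbers and the Picard number. If $V\to V'$ is radicial,
then $V'$ is radicial over a Frobenius twist of $V$. On a radicial image of a smooth surface, every
Weil divisor becomes Cartier after multiplication by a power of 2. For $\rho:V\to V'$ radicial of degree 2 and
$L\in\Pic(V)$, the norm $\Nm(L)\in\Pic(V')$ satisfies
\[
\rho^*\Nm(L)=2L,\qquad \Nm(L)^2=2L^2 .
\]

\section{Differential operators}

In this section we collect all that we need about $\cD$-modules. The first lemma is well known (cf.\ \cite{L}).

\begin{lemma}\label{basic}
Let $X$ be a smooth D-affine surface. Then $\HH^1(X,\cO_X)=\HH^2(X,\cO_X)=0$, and $X$ contains no curve of
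negative self-intersection. If $K_X$ is nef, then $X$ has no morphism onto a curve.
\end{lemma}

\begin{proof}
The sheaf $\cO_X$ is a $\cD_X$-module, and so is $\cO_X(*C)=\bigcup_n\cO_X(nC)$ for every effective divisor $C$.
If $C$ is irreducible with $C^2<0$, then all sections of $\cO_X(*C)$ are constant, so they do not generate it.

Let $f:X\to B$ be a morphism onto a curve, which we may assume to be smooth, and let $C=f^{-1}(b)$.
From $\HH^1(X\setminus C,\cO)=\HH^1(X,\cO_X(*C))=0$ we see that $R^1f_*\cO_X$ vanishes on $B\setminus\{b\}$.
Hence a general fiber $C'$ satisfies $K_X\cdot C'=-2\chi(\cO_{C'})<0$.
\end{proof}

\begin{lemma}\label{positive}
Let $X$ be a smooth D-affine surface, and let $\varphi:X\to V$ be radicial. Let $H$ be an ample line bundle on $V$
with $K_V\cdot H\geq0$. Then $T_V$ has a saturated subsheaf $G$ of rank one with $G\cdot H>0$.
\end{lemma}

\begin{proof}
Choose an injection $\varphi_*\cO_X\to\cO_V(aH)^{\oplus r}$ and a surjection
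$\cO_V((a+1)H)^{\oplus s}\to\varphi_*\cO_X(b\varphi^*H)$.
A non-zero section of $\cD_X\otimes\cO_X(-b\varphi^*H)$ is a differential operator
$\cO_X(b\varphi^*H)\to\cO_X$, and it is linear over $2^e$-th powers for some $e$. By composition we obtain
a non-zero map $\cO_V((a+1)H)\to\cO_V(aH)$ which is linear over $2^e$-th powers. On $V^0$ this is a differential operator.
Its principal symbol is a non-zero map
\[
{\rm Sym}^m\Omega\longrightarrow\cO(-H),\qquad \Omega=\Omega^1_{V^0}.
\]
Let $L_{\min}$ denote the limit of the normalized minimal slopes of the Frobenius pull-backs of a sheaf. On a normal projective
variety we have $L_{\min}({\rm Sym}^m\Omega)=mL_{\min}(\Omega)$ by \cite[Section 2.1]{L}. Hence $L_{\min}(\Omega)<0$.

Suppose that the lemma fails, so that every quotient of $\Omega$ of rank one has degree $\geq0$.
The sheaf $\Omega$ is not strongly semistable, since $K_V\cdot H\ge0$. Let $e\geq0$ be minimal such that its
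$e$-th Frobenius pull-back is unstable, with destabilizing subsheaf $A$ and quotient $B$.
If $e=0$, then $\deg B\geq0$ by assumption. If $e>0$, then $A$ does not descend, so the Cartier connection induces
a non-zero linear map $A\to B\otimes\Omega$. As $\Omega$ is semistable, this gives
\[
\deg A-\deg B\leq \tfrac12K_V\cdot H,\qquad \deg A+\deg B=2^eK_V\cdot H,
\]
and again $\deg B\geq0$. In both cases $L_{\min}(\Omega)=2^{-e}\deg B\geq0$, a contradiction.
\end{proof}

\begin{proposition}\label{sufficient}
Let $X$ be a smooth surface with $\HH^1(X,\cO_X)=\HH^2(X,\cO_X)=0$, and let $\varphi:X\to P=\bP^2$ be radicial.
Then $X$ is D-affine.
\end{proposition}

\begin{proof}
Frobenius pull-back is an autoequivalence of the category of $\cD_X$-modules \cite[Proposition 3.3]{B},
and a power of the Frobenius of $X$ factors through $\varphi$. Hence every $\cD_X$-module has the form
$\varphi^*{\mathcal N}$ for a $\cD_P$-module ${\mathcal N}$. The sheaf ${\mathcal E}=\varphi_*\cO_X$ is locally free, and
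$\HH^i(X,\varphi^*{\mathcal N})=\HH^i(P,{\mathcal E}\otimes{\mathcal N})$.

The sheaf $\cD_P$ is the union of the sheaves ${\mathcal End}_{\cO_P^q}(\cO_P)$, where $q=2^e$.
The $e$-th Frobenius push-forward of $\cO_P$ is the sum of $\cO_P$ and copies of $\cO_P(-1)$ and $\cO_P(-2)$.
So, as a left $\cO_P$-module, ${\mathcal End}_{\cO_P^q}(\cO_P)$ is the sum of $\cO_P$ and copies of $\cO_P(q)$ and
$\cO_P(2q)$. Our assumption and Serre vanishing give $\HH^i(P,{\mathcal E}\otimes\cD_P)=0$ for $i>0$.
Since $P$ is D-affine, every ${\mathcal N}$ is a quotient of a sum of copies of $\cD_P$. Descending induction
on $i$ now gives $\HH^i(P,{\mathcal E}\otimes{\mathcal N})=0$ for all ${\mathcal N}$ and all $i>0$.

Thus the functor of global sections is exact on $\cD_X$-modules. The quotient of a $\cD_X$-module by the
submodule generated by its global sections therefore has no sections. Write this quotient as $\varphi^*{\mathcal N}$.
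As $\varphi$ is faithfully flat, ${\mathcal N}$ has no sections, so ${\mathcal N}=0$.
\end{proof}

\section{Foliations on normal surfaces}

A \emph{foliation} on $V$ is a saturated subsheaf $G\subset T_V$ of rank one which is closed under
$D\mapsto D^2$. Squaring induces a linear map $G^{\otimes2}\to T_V/G$, so the last condition holds
whenever $2\deg G>\deg(T_V/G)$ for some polarization.

We recall some standard facts (cf.\ \cite{RS}, \cite{E}). The functions killed by $G$ define a normal surface
$V'=V/G$ and a radicial morphism $\rho:V\to V'$ of degree 2. The Frobenius factors through
$V'\to V^{(2)}$, which is the quotient by the \emph{conjugate} foliation $G'$. Where $V$ is smooth and $G$ is a subbundle, there are formal coordinates $(a,b)$ with $G=\langle\partial_a\rangle$.
There $V'$ is smooth with coordinates $(a^2,b)$, and $G'=\langle\partial_b\rangle$. It follows that
\begin{equation}\label{canonical}
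\rho^*K_{V'}\sim K_V-G,\qquad \rho^*G'\sim -K_V-G .
\end{equation}
Let $D$ denote a local generator of $G$. A Weil divisor on $V$ is a pull-back from $V'$ if and only if $D(u)/u$ is regular for its local equations $u$ in codimension one.
If $G$ is invertible, we have an exact sequence
\begin{equation}\label{theta}
0\longrightarrow G'\longrightarrow T_{V'}\stackrel{\theta}{\longrightarrow}\Nm(G),\qquad
\theta(\zeta)=\frac{\zeta(a^2)}{D(a)^2}\Nm(D).
\end{equation}
Here $a$ is any rational function with $D(a)\neq0$. The map $\theta$ is surjective wherever $V$ is smooth and $G$ is a subbundle.

\begin{lemma}\label{injective}
Assume that $G$ has positive degree for some polarization. Then $\rho^*:\Cl(V')\to\Cl(V)$ is injective, and so is
$\HH^1(V'\setminus\Sigma,\cO)\to\HH^1(V\setminus\rho^{-1}\Sigma,\cO)$ for every finite set $\Sigma$ of closed points.
\end{lemma}

\begin{proof}
The dual $G^*$ has no sections outside a finite set. The second claim follows because
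$\rho_*\cO_V/\cO_{V'}$ embeds into $\rho_*G^*$. If $\rho^*C=\dv(u)$, then $D\mapsto D(u)/u$ is a section of $G^*$.
It is zero, so $u\in k(V')$ and $C$ is principal.
\end{proof}

\begin{lemma}\label{cover}
Let $V$ be smooth, not necessarily complete, with a foliation $G$. Let $\pi:Y\to V$ be the normalization of $V$ in
$k(V/G)^{1/2}$, so that $Y^{(2)}=V/G$. Then $N=\pi_*\cO_Y/\cO_V$ is invertible,
\[
K_V+G\sim 2N,\qquad K_Y\sim\pi^*(K_V-N),
\]
and there is an exact sequence $0\to\cO_Y(-\pi^*N)\to T_Y\to\pi^*G\to0$.
Moreover, for every non-square $u\in k(V)$ the divisor of $du$ has even coefficients.
\end{lemma}

\begin{proof}
As $Y$ is Cohen--Macaulay, $\pi$ is flat. Locally $\cO_Y=\cO_V[w]/(w^2-\phi)$, and $Y$ is singular exactly above
the zeros of $d\phi$, which are therefore isolated. The map $w\otimes w\mapsto d\phi$ identifies
$N^{\otimes2}$ with the annihilator of $G$ in $\Omega^1_V$, whose class is $K_V+G$.
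The formula for $K_Y$ is \cite[Lemma 2.2]{KKS}. A derivation of $\cO_Y$ is given by a section of $\pi^*T_V$ which kills $\phi$,
together with an arbitrary value on $w$. This yields the exact sequence, in which the subsheaf is generated by $\partial_w$.
For the last claim, let $G$ be the foliation which kills $u$. Then $u=\alpha^2+\beta^2\phi$ and $du=\beta^2d\phi$.
\end{proof}

The next proof uses Mumford's argument for vanishing theorems \cite{M}.

\begin{lemma}\label{split}
Let $V$ be a radicial image of a smooth surface. Let $0\to\cO_V(-A)\to T_V\to J\to0$ be exact, where $J$ is an ample line
bundle and $A$ is an ample Weil divisor. Then the sequence splits, and the image of $J$ in $T_V$ is the unique ample foliation on $V$.
\end{lemma}

\begin{proof}
The extension class lies in $\HH^1(V,\cO_V(-C))$, where $C=A+J$. Let $m\geq1$. Since $V$ is normal,
differentiation embeds the cokernel of the squaring map $\cO_V(-mC)\to\cO_V(-2mC)$ into
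${\mathcal Hom}(T_V,\cO_V(-2mC))$. This sheaf has no global sections, because both $A-2mC$ and $-J-2mC$ have negative degree.
Hence $\HH^1(V,\cO_V(-C))$ embeds into $\HH^1(V,\cO_V(-2^eC))$ for all $e$. For large $e$ the latter group vanishes by the
lemma of Enriques--Severi--Zariski. The remaining claims follow by comparing degrees.
\end{proof}

We now look at a node, with complete local ring $k[[x,y,w]]/(w^2-xy)$ and maximal ideal $\mathfrak m$. Its derivations form a free module with basis
$\xi=x\partial_x+y\partial_y$ and $\partial_w$.

\begin{lemma}\label{node}
Let $G$ be a foliation on $V$ which is a direct summand of $T_V$ at a node. Let $\mu$ be the blow-up of the node, with
exceptional curve $E$, and write the induced foliation as $\mu^*G+\varepsilon E$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\varepsilon=-1$, and $V/G$ is smooth at the image of the node.
\item[(ii)] $\varepsilon=0$, we have $G=\langle\xi\rangle$ in suitable coordinates, and $V/G$ has the $A_3$-singularity
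$st=w^4$, where $s=x^2$ and $t=y^2$.
\item[(iii)] $\varepsilon=1$, and $V/G$ has a singular point resolved by a single smooth rational $(-4)$-curve.
\end{enumerate}
Case {\rm(i)} occurs exactly when a generator of $G$ does not preserve $\mathfrak m$.
\end{lemma}

\begin{proof}
Let $D=a\xi+g\partial_w$ generate $G$. We use the chart $(x,u)$ of the blow-up with $u=w/x$ and $E=\{x=0\}$. The
other chart is symmetric. We have $D(x)=ax$ and $D(u)=au+g/x$.

Suppose that $g$ is a unit. Then $xD$ is regular, has no zero on $E$ and is tangent to $E$. So the quotient of the blow-up is smooth along the
image $E'$ of $E$, and $E$ is the pull-back of $E'$. Hence $E'$ is a $(-1)$-curve, and we are in case (i).

Otherwise we may assume $a=1$ and $g\in\mathfrak m$. From $D^2(x)=x$ we get $D^2=D$, hence $D(g)=g$. Modulo $\mathfrak m^2$ this
shows that either $g\equiv w$, or $g$ is a linear form in $x,y$.
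If $g\equiv w$, then $D/x$ is regular and everywhere transversal to $E$. So the quotient is smooth along $E'\cong E$,
and $2E$ is the pull-back of $E'$. This is case (iii).

In the remaining case, $v=w+g$ is killed by $D$, and $x,y,v$ generate $\mathfrak m$. As $D(g)=g$, we can write
$g=\alpha x+\beta y$ with $D(\alpha)=D(\beta)=0$. Then $v^2=\alpha^2x^2+xy+\beta^2y^2$. By Hensel's lemma this binary form is a product
$x'y'$ of independent linear forms with coefficients killed by $D$. In the coordinates $x',y',v$ we have $D=\xi$, which is case (ii).
\end{proof}

Our sequences of quotients will end with the following lemma.

\begin{lemma}\label{plane}
Let $U$ be a radicial image of a smooth surface with trivial Albanese variety. Assume that $U$ has an ample line bundle $J$ with
$J^2=16$ and $4K_U\equiv-3J$. Then $U\cong\bP^2$ or $U\cong\bP(1,1,4)$. In particular, $U$ is radicial over $\bP^2$.
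\end{lemma}

\begin{proof}
Let $S$ be the minimal resolution of $U$. We have $K_S\cdot J=-12$, and the Albanese variety of $S$ is trivial, so $S$ is rational.
Suppose that $K_S^2\leq7$. Then every $K_S$-negative extremal ray is spanned by a $(-1)$-curve. Such a curve is not contracted in $U$,
so it meets $J$ positively. By the cone theorem $K_S+J$ is nef. But $(K_S+J)^2=K_S^2-8<0$, a contradiction.

Hence $S$ is $\bP^2$ or a Hirzebruch surface. As $K_U^2=9$, in the latter case $U=\bP(1,1,m)$ with $m\geq2$ and
$(m+2)^2/m=9$, so $m=4$. Finally, $(x:y:z)\mapsto(x^4:y^4:z)$ is a radicial morphism $\bP(1,1,4)\to\bP^2$.
\end{proof}

\section{Fake projective planes}

In this section we determine the numerical invariants of a D-affine surface and of its foliation.

\begin{proposition}\label{fake}
Let $X$ be a smooth D-affine surface other than $\bP^2$ and $\bP^1\times\bP^1$. Then $X$ is a fake projective plane with an ample foliation.
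\end{proposition}

\begin{proof}
By Lemma \ref{basic} and the classification of surfaces, $K_X$ is nef. Fix an ample line bundle $H$ on $X$. We construct radicial morphisms
$\varphi_i:X\to X_i$, beginning with $X_0=X$. Each $X_i$ has a polarization which pulls back to a multiple of $H$.
If $K_{X_i}$ is nef, Lemma \ref{positive} gives a subsheaf $G_i\subset T_{X_i}$ of positive degree. It is a foliation, since $T_{X_i}/G_i$ has
negative degree, and we put $X_{i+1}=X_i/G_i$. By \eqref{canonical} the integers $\varphi_i^*K_{X_i}\cdot H$ decrease strictly.
So we reach a surface $V=X_i$ whose canonical class is not nef.

The surface $V$ is ${\bf Q}$-factorial, so it has a $K_V$-negative extremal contraction by Tanaka \cite[Theorem 1.1]{T}.
By Lemma \ref{basic} this contraction is neither birational nor onto a curve. Hence $V$ has Picard number 1 and $-K_V$ is ample.
A resolution of $V$ is then ruled with trivial Albanese variety, hence rational. So $X$ is unirational of Picard number 1.
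The Picard number of a unirational surface equals $b_2$ (Shioda \cite{S}), so $c_2(X)=3$.
Noether's formula gives $K_X^2=9$. Both $K_X$ and $G_0$ are ample.
\end{proof}

Until the end of Section \ref{s:1}, let $X$ be any fake projective plane with an ample foliation $F$.
We have $b_1(X)=0$ and $b_2(X)=1$, so $\HH^2(X,{\bf Z}_3(1))={\rm NS}(X)\otimes{\bf Z}_3$.
By Poincar\'e duality, the ample generator $L$ of ${\rm NS}(X)$ modulo torsion has $L^2$ prime to 3. As $K_X^2=9$, we get
\[
L^2=1,\qquad K_X\equiv3L .
\]
Let $\pi:Y\to X$ and $N$ be attached to $F$ by Lemma \ref{cover}. By Lemma \ref{split},
\begin{equation}\label{TY}
T_Y=\cO_Y(-\pi^*N)\oplus G,\qquad G\cong\pi^*F,
\end{equation}
and $G$ is the unique ample foliation on $Y$. We denote its quotient by
\[
\rho:Y\longrightarrow Z=Y/G .
\]
Since $Y^{(2)}=X/F$, the surface $Z^{(2)}$ is a radicial image of $X$. Lemma \ref{injective} gives
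\begin{equation}\label{q}
\HH^1(Y,\cO_Y)=\HH^1(Z,\cO_Z)=0 .
\end{equation}

\begin{lemma}\label{1or9}
We have $F\equiv L$ or $F\equiv3L$.
\end{lemma}

\begin{proof}
Write $N\equiv nL$. Then $F\equiv(2n-3)L$, so $n\geq2$. Moreover,
\begin{equation}\label{chi}
K_Y\equiv(3-n)\pi^*L,\qquad \chi(\cO_Y)=\chi(\cO_X)+\chi(N)=2+\tfrac12n(n-3).
\end{equation}
For $n\geq4$ we would have $\HH^2(Y,\cO_Y)=0$ and $\chi(\cO_Y)\geq4$, which is impossible.
\end{proof}

\section{Case $F^2=9$}

\begin{proposition}\label{nine}
If $F^2=9$, then $Z$ is $\bP^2$ or $\bP(1,1,4)$, and $X$ is radicial over $\bP^2$.
\end{proposition}

\begin{proof}
Here $K_Y\equiv0$ by \eqref{chi}, so $\rho^*K_Z\equiv-3\pi^*L$. The line bundle $J=\Nm(2\pi^*L)$ satisfies $\rho^*J=4\pi^*L$ and $J^2=16$.
Thus Lemma \ref{plane} applies to $Z$. Since $X$ is radicial over $Z^{(2)}$, the claim follows.
\end{proof}

\section{Case $F^2=1$}\label{s:1}

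In this section we assume $F^2=1$. We determine the singularities of $Y$ and $Z$, and then treat the two resulting cases.
By \eqref{q} and \eqref{chi},
\begin{equation}\label{pg}
K_Y\equiv G,\qquad G^2=2,\qquad \HH^2(Y,\cO_Y)=0,\qquad |K_Y|=\emptyset .
\end{equation}

\begin{lemma}\label{seven}
The singular locus of $Y$ consists of seven nodes.
\end{lemma}

\begin{proof}
Let $V=X/F$, let $\Sigma$ be its singular locus, and let $\Sigma'\subset X$ be the preimage of $\Sigma$. Neither $\cO_V$ nor $\cO_X$ has higher cohomology.
Hence Lemma \ref{injective} gives an injection of local cohomology groups
\[
\HH^2_\Sigma(\cO_V)=\HH^1(V\setminus\Sigma,\cO)\hookrightarrow\HH^1(X\setminus\Sigma',\cO)=\HH^2_{\Sigma'}(\cO_X).
\]
Frobenius acts injectively on the right, as $X$ is smooth. So $V$, and hence $Y$, is $F$-injective.

At a singular point write $Y$ as $w^2=\phi(x,y)$ with $\phi\in(x,y)^2$. By Fedder's criterion \cite{F}, $F$-injectivity of this hypersurface means
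$w^2-\phi\notin(x^2,y^2,w^2)$. So the monomial $xy$ occurs in $\phi$, and $\phi=xy$ in suitable formal coordinates. Thus all singular points are
nodes, and they lie over simple zeros of $d\phi$. Their number is
\[
c_2(T_X(-F))=c_2(X)+K_X\cdot F+F^2=7. \qedhere
\]
\end{proof}

Let $\mu:\tilde Y\to Y$ be the minimal resolution, with exceptional curves $E_1,\dots,E_7$. Recall that the image on $Y$ of a divisor $\tilde C$ on
$\tilde Y$ is Cartier at the $i$-th node if and only if $\tilde C\cdot E_i$ is even.

\begin{corollary}\label{half}
There is a Weil divisor $M$ on $Y$ with $2M\sim G$ which is Cartier at none of the nodes.
\end{corollary}

\begin{proof}
The first summand in \eqref{TY} is the foliation generated by $\partial_w$. It has $\varepsilon=-1$ at every node.
We have $K_Y-\pi^*N\sim-G$. So Lemma \ref{cover}, applied on $\tilde Y$, shows that $\mu^*G+\sum E_i$ is divisible by 2 in $\Pic(\tilde Y)$.
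A half of this class has degree $-1$ on every $E_i$, and we let $M$ be its image.
\end{proof}

Let $\varepsilon_1,\dots,\varepsilon_7$ be the numbers attached to $G$ by Lemma \ref{node}. Let $a$ be the number of indices with $\varepsilon_i=0$, and let $b$ be the
number with $\varepsilon_i=1$.

\begin{lemma}\label{3or7}
We have $K_Z\equiv0$, and one of the following holds.
\begin{enumerate}
\item[(i)] $a=7$, and $Z$ is a K3 surface with seven singular points of type $A_3$.
\item[(ii)] $a=3$, the class $K_Z$ has order $2$ in $\Cl(Z)$, and every numerically trivial Cartier divisor on $Z$ is linearly equivalent to $0$ or to $K_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{canonical} and \eqref{pg}. The singularities of $Z$ are given by Lemma \ref{node}.
They are rational, and $2K_Z$ is Cartier. On the minimal resolution $\tilde Z$, the class $-2K_{\tilde Z}$ is numerically the sum of the $b$ exceptional $(-4)$-curves.
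Hence $K_{\tilde Z}^2=-b$ and $c_2(\tilde Z)=3+3a+b$. Noether's formula reads $12\chi(\cO_Z)=3+3a$, so $(a,\chi(\cO_Z))$ is $(7,2)$ or $(3,1)$.

In the first case $\tilde Z$ is a K3 surface. In the second case \eqref{q} gives $\HH^2(Z,\cO_Z)=0$, so $K_Z\not\sim0$.
Then $\tilde Z$ is rational if $b>0$, and it is a classical Enriques surface if $b=0$. The rest follows from the inclusion $\Pic(Z)\subset\Pic(\tilde Z)$.
\end{proof}

\subsection{The case $a=7$}

\begin{proposition}\label{a=7}
If $a=7$, then $X$ is radicial over $\bP^2$.
\end{proposition}

\begin{proof}
Put $J=\Nm(G)$, so that $J^2=4$. We use the coordinates of Lemma \ref{node} (ii) at a singular point $st=w^4$ of $Z$.
There $T_Z$ is free with basis $s\partial_s+t\partial_t$ and $\partial_w$. The map $\theta:T_Z\to J$ of \eqref{theta} sends the first element to a generator and the second to zero.
So $\theta$ is surjective everywhere, and its kernel is numerically equivalent to $-J$. By Lemma \ref{split} we obtain a foliation $G_1\cong J$ on $Z$.
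At the singular point it is generated by
\[
D=s\partial_s+t\partial_t+g\partial_w
\]
for some function $g$. Since $D(s)=s$, we have $D^2=D$.

Let $W=Z/G_1$ and $J_1=\Nm(J)$. We claim that $\theta:T_W\to J_1$ is again surjective. We only have to check this below the singular points of $Z$.
Let $A=k[[s,t,w]]/(st-w^4)$. The assignment
\[
s\mapsto(1+\lambda)s,\qquad t\mapsto(1+\lambda)^{-1}t,\qquad w\mapsto w+\lambda g
\]
defines a ring homomorphism $A\to A[\lambda]/(\lambda^3)$. It has the form ${\rm id}+\lambda D+\lambda^2D_2$.
The restriction of $D_2$ to $A^D=\ker D$ is a derivation $A^D\to A$, and $D_2(s^2)=s^2$.
Moreover, ${\rm id}+D$ is an $A^D$-linear projection of $A$ onto $A^D$. So $\zeta=({\rm id}+D)\circ D_2$ is a derivation of $A^D$ with
$\zeta(s^2)=s^2=D(s)^2$. This proves the claim.

By \eqref{canonical} the kernel of $\theta$ pulls back to a class numerically equivalent to $-J$. Lemma \ref{split} thus gives a foliation $G_2\cong J_1$ on $W$.
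Let $U=W/G_2$ and $J_2=\Nm(J_1)$. Then $J_2^2=16$. The pull-backs of $J_2$ and $K_U$ to $Z$ are numerically $4J$ and $-J-2J=-3J$.
By Lemma \ref{plane} the surface $U$ is radicial over $\bP^2$, and hence so are $Z$ and $X$.
\end{proof}

\subsection{The case $a=3$}

Here we use the logarithmic form attached to a 2-divisible divisor. As in \cite[Section 3]{KKS}, its zero divisor is even and avoids the branch curves.

\begin{proposition}\label{a=3}
If $a=3$, then $T_Z$ has no subsheaf of rank one and positive degree. In particular, $X$ is not D-affine.
\end{proposition}

\begin{proof}
Fix a canonical divisor $K_Z$ and a function $h$ with $\dv(h)=2K_Z$. It is not a square, since $K_Z\not\sim0$.
The form $\eta=dh/h$ is regular on $Z^0$. By Lemma \ref{cover} its divisor there is $2R$ for some effective divisor $R$.
If $R=0$, then outside a finite set $\Omega^1_Z$ is an extension of $\cO(K_Z)$ by $\cO$. This gives the first claim, and the second follows from
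Lemma \ref{positive} applied to $Z^{(2)}$. So we assume $R\neq0$ and derive a contradiction.

On $\tilde Z$, the divisor of $h$ is congruent modulo 2 to the sum of the exceptional $(-4)$-curves. Near such a curve, with local equation $e$, the form $\eta-de/e$ is regular.
Hence $R$ avoids the singular points of $Z$ with $\varepsilon_i=1$. At the points with $\varepsilon_i=-1$ the surface $Z$ is smooth.So the divisor $C_1=\rho^*R$ is Cartier at the four nodes with $\varepsilon_i\neq0$.

Put $\tau=\rho^*K_Z\sim K_Y-G$. This is a Cartier divisor, and it has order 2 by Lemma \ref{injective}.
Therefore $\eta$ pulls back to a non-zero regular form on $\tilde Y$. This form kills the foliation $\mu^*G+\sum\varepsilon_iE_i$.
So its divisor is
\[
2\tilde C\sim\mu^*(K_Y+G)+\sum_i\varepsilon_iE_i
\]
with $\tilde C$ effective, and $\tilde C\cdot E_i=-\varepsilon_i$. The image $C$ of $\tilde C$ on $Y$ satisfies $2C\sim K_Y+G$, and it fails to be
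Cartier exactly at the four nodes with $\varepsilon_i\neq0$.

We can write $C=C_1+C_2$ with $C_2$ effective, and the behaviour at these four nodes shows that $C_2\neq0$. As $G$ is an ample line bundle with $G\cdot C=2$, we get
$G\cdot C_1=G\cdot C_2=1$, that is,
\[
C_1\equiv C_2\equiv\tfrac12G .
\]
Let $I$ be the set of nodes at which $C_1$ is not Cartier. The divisor $\tilde C_1=\mu^*C_1-\frac12\sum_{i\in I}E_i$ is integral, so
\[
\tilde C_1^2+K_{\tilde Y}\cdot\tilde C_1=\tfrac12(3-\#I)
\]
is an even integer. Hence $I$ consists of all three nodes with $\varepsilon_i=0$. It follows that $C_2$ is Cartier at none of the seven nodes.

With $M$ as in Corollary \ref{half}, the divisor $C_2-M$ is therefore Cartier and numerically trivial. Its double is the pull-back of its norm.
By Lemma \ref{3or7} (ii), the class $2C_2-G$ is thus $\tau$ or $0$. In the first case $2C_2\sim K_Y$. In the second case $2C_1\sim 2C-G\sim K_Y$.
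Both contradict \eqref{pg}.
\end{proof}

\section{Concrete examples}\label{s:ex}

In this section we realize both values of $F^2$. Each construction starts from a K3 surface with rational double points which is radicial over $\bP^2$.
Consequently, all surfaces below are radicial over $\bP^2$ and have Euler number 3.

\subsection{The case $F^2=9$}\label{ss:9}

Let $Y\subset\bP(1,1,1,3)$ be given by
\[
z^2=f,\qquad f=x_0x_1x_2(x_0^3+x_1^3+x_2^3).
\]
Its singularities are 21 nodes, lying over $\bP^2({\bf F}_4)$ (Dolgachev--Kond\=o \cite{DK}). With $\omega\in{\bf F}_4\setminus{\bf F}_2$, put
\[
c=x_0^3+\omega x_1^3+\omega^2x_2^3+\omega x_0x_1x_2,\qquad D=\sum_ix_i^4\partial_{x_i}+c^2\partial_z .
\]
Then $D^2=0$ and $D(f)=0$. The field $D$ can be proportional to the Euler field only over $\bP^2({\bf F}_4)$. For $x_i\in{\bf F}_4$ this would mean $c^4=f$.
But $f=0\neq c$ if $x_0x_1x_2=0$, and $c^4=\omega f\neq0$ otherwise.
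So $D$ defines a nowhere vanishing foliation isomorphic to $\cO_Y(-3)$, and the quotient $X$ is smooth by Lemma \ref{node}.

By \eqref{canonical}, both $K_X$ and the conjugate foliation $F$ pull back to $\cO_Y(3)$. Hence they are ample, $K_X^2=F^2=9$, and $\chi(\cO_X)=1$.
As $\HH^1(Y,\cO_Y)=0$, the group $\HH^1(X,\cO_X)=\HH^0(\cO_Y/\cO_X)$ embeds into the kernel of $D$ on $\HH^0(Y,\cO_Y(3))$.
An element of degree 3 has the form $\sum x_il_i^2+\alpha x_0x_1x_2+\beta^2z$ with linear forms $l_i$, and $D$ maps it to
\[
\Big(\sum x_i^2l_i+\beta c\Big)^2+\alpha f .
\]
This vanishes only if $\alpha$, $\beta$ and all $l_i$ vanish. Hence $X$ is a fake projective plane.

\subsection{The case $F^2=1$}\label{ss:1}

Choose a linear form $l(x_0,x_1,x_2)$ which takes no value in ${\bf F}_2$ on ${\bf F}_2^3\setminus\{0\}$. Let $Z\subset\bP^3$ be the quartic
\[
(z+l)^4=f,\qquad f=x_0x_1x_2(x_0+x_1+x_2),
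\]
with hyperplane class $H$. The form $df$ has seven simple zeros, namely the points of $\bP^2({\bf F}_2)$. So $Z$ is a K3 surface with seven singular points $st=w^4$.
Six of them span the plane $z=l$, and the seventh lies outside it. The derivation
\[
D=\sum_ix_i^2\partial_{x_i}+z^2\partial_z
\]
has square zero and kills the equation of $Z$. On $\bP^3$ it vanishes only at $\bP^3({\bf F}_2)$, which is disjoint from $Z$.
So $D$ defines a nowhere vanishing foliation isomorphic to $\cO_Z(-H)$. Let $\gamma:Z\to Y$ be the quotient, and let $G$ be the conjugate foliation on $Y$.

\begin{lemma}\label{exY}
The morphism $\gamma$ is flat. The singularities of $Y$ are seven nodes, at which $G$ is as in Lemma \ref{node} {\rm(ii)}.
We have $\gamma^*G\sim H$, $\HH^1(Y,\cO_Y)=\HH^2(Y,\cO_Y)=0$, and $K_Y\sim G\sim\gamma_*\cO_Z/\cO_Y$.
\end{lemma}

\begin{proof}
At a singular point the foliation has a generator $D_0=\partial_w+\alpha(s\partial_s+t\partial_t)$, and $D_0^2=0$.
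The functions $s'=s+wD_0(s)$ and $t'=t+wD_0(t)$ are killed by $D_0$, and $s't'=(1+\alpha w)^2w^4$. After dividing $t'$ by $(1+\alpha w)^2$, we may thus assume
$D_0=\partial_w$. Then $Y$ is $st=v^2$ with $v=w^2$, and $G$ kills $v$. This proves the local statements.

The relations $\gamma^*G\sim H$ and $K_Y\sim G$ follow from \eqref{canonical}, as $Y/G=Z^{(2)}$. The map $D$ is injective on linear forms, so
$\HH^1(Y,\cO_Y)=0$ as in Section \ref{ss:9}. The minimal resolution of $Y$ has $K^2=2$ and $c_2=10$, so $\HH^2(Y,\cO_Y)=0$.
The line bundle $Q=\gamma_*\cO_Z/\cO_Y$ pulls back to $H$, and $\HH^2(Y,Q)\cong\HH^2(Z,\cO_Z)\neq0$. So $K_Y-Q$ is effective and numerically trivial.
\end{proof}

\begin{lemma}\label{exM}
There is a Weil divisor $M$ on $Y$, Cartier at none of the nodes, such that $2M\sim G$ and $|G+M|=\emptyset$.
\end{lemma}

\begin{proof}
On every line defined over ${\bf F}_2$ the form $f$ is a square. Hence
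\[
\Theta=\tfrac12\dv\big(x_0x_1(x_0+x_1)\big)
\]
is an integral divisor on $Z$. An odd number of these three lines passes through each point of $\bP^2({\bf F}_2)$. So $\Theta$ has order 2 in each local class group
${\bf Z}/4{\bf Z}$. Since no plane contains all seven singular points, $|\Theta-H|=\emptyset$.

We first show that $\Theta-H\sim\gamma^*M$ for some $M$. Locally $\cO_Z(\Theta)$ has a connection along $D$: at a singular point it is
isomorphic to the $\partial_w$-stable ideal $(s,w^2)$. As $\HH^1(Z,\cO_Z(H))=0$, there is a global connection
\[
D+\alpha:\cO_Z(\Theta)\longrightarrow\cO_Z(\Theta+H),
\]
where $\alpha$ is a rational section of $\cO_Z(H)$. Its square $D(\alpha)+\alpha^2$ is a quadratic form killed by $D$, hence a linear combination of the squares of the coordinates.
Every such form equals $D(m)+m^2$ for some linear form $m$. So we may assume $D(\alpha)=\alpha^2$, and also $\alpha\neq0$ after adding $x_0$ if necessary.
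Then $\alpha\cO_Z(\Theta)$ is stable under $D$, which means that $\Theta-\dv(\alpha)$ is a pull-back.

Any $M$ with $\gamma^*M\sim\Theta-H$ is non-Cartier at all nodes. To see that $2M\sim G$, let $\rho:Y\to Z^{(2)}$ be the quotient by $G$. Write
$\rho_*\cO_Y/\cO_{Z^{(2)}}=\cO(-\Phi^{(2)})$ with a Weil divisor $\Phi$ on $Z$. Then $\gamma_*\Phi=\rho^*\Phi^{(2)}\sim G$.
By Lemma \ref{node} (ii), the class $\Phi$ has order 2 in each local class group. So $\Phi-(\Theta-H)$ is a numerically trivial Cartier divisor on a K3 surface, and it is trivial.
Hence $2M=\gamma_*\gamma^*M\sim\gamma_*\Phi\sim G$.

The divisor of $z/x_0$ has the form $\gamma^*\sigma$, because $D(z/x_0)=(z+x_0)\,z/x_0$. So we may replace $M$ by $M+\sigma$, and it remains to show that
$G+M$ and $G+M+\sigma$ cannot both be effective. If they were, we would obtain non-zero functions $u_1,u_2\in\HH^0(Z,\cO_Z(\Theta))$ whose ratio $u=u_2/u_1$ lies in
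$(z/x_0)\,k(Y)$. Then
\begin{equation}\label{ratio}
\frac{D(u)}{x_0u}=\frac{z}{x_0}+1 .
\end{equation}
The only component of $\Theta$ of odd multiplicity is the conic $x_0=x_1$, $(z+l)^2=x_0x_2$, which is invariant under $\partial_z$.
So $\partial_z$ maps $\HH^0(Z,\cO_Z(\Theta))$ to $\HH^0(Z,\cO_Z(\Theta-H))=0$. Hence $u$ lies in the subfield $k(x_1/x_0,x_2/x_0,z^2/x_0^2)$.
This subfield is stable under $D/x_0$ and does not contain $z/x_0$, contradicting \eqref{ratio}.
\end{proof}

\begin{proposition}\label{exX}
There is a fake projective plane which is radicial over $\bP^2$ and has an ample foliation $F$ with $F^2=1$.
\end{proposition}

\begin{proof}
Let $M$ be as in Lemma \ref{exM}. Riemann--Roch on the resolution gives
\[
\chi(\cO_Y(M))=1+\tfrac12M\cdot(M-K_Y)-\tfrac74=-1,
\]
whereas $\HH^1(Y,\cO_Y(2M))=\HH^1(Y,\cO_Y(K_Y))=0$. Hence the cokernel of the squaring map $\cO_Y(M)\to\cO_Y(2M)$ has a non-zero section.
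It is given by local sections $h_i$ of $\cO_Y(2M)$ which are not squares and which differ by squares. The forms $dh_i$ glue to a non-zero map
\[
\eta:T_Y\longrightarrow\cO_Y(2M)\cong G .
\]
Suppose that $\eta$ kills $G$. Then $\sqrt{h_i}\in k(Z)$, and these roots define a non-zero section of
$(\gamma_*\cO_Z/\cO_Y)\otimes\cO_Y(M)\cong\cO_Y(G+M)$. This is excluded by Lemma \ref{exM}. Hence $\ker\eta$ is a complement to $G$ in $T_Y$.
It is a foliation of class $-2G$, and it has $\varepsilon=-1$ at each node because $G=\langle\xi\rangle$ there.

So $X=Y/\ker\eta$ is smooth. By \eqref{canonical}, the class $K_X$ and the conjugate foliation $F$ pull back to $3G$ and $G$.
Thus both are ample, $K_X^2=9$, $F^2=1$ and $\chi(\cO_X)=1$. Let $X'$ be the normalization of $Y$ in $k(Y)(\sqrt{h_i})$, so that $X'^{(2)}=X$.
The map $m\mapsto m\sqrt{h_i}$ embeds $\cO_Y(-M)$ into $\cO_{X'}/\cO_Y$. Its cokernel has finite support, since $\eta$ is surjective.
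Now $\HH^2(Y,\cO_Y(-M))$ is dual to $\HH^0(Y,\cO_Y(G+M))=0$. Therefore $\HH^2(X,\cO_X)=0$, and hence also $\HH^1(X,\cO_X)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s:pf}

The surfaces listed in the first statement of the theorem are D-affine, by \cite{H} and Proposition \ref{sufficient}.

\medskip\noindent
Next, let $X$ be a fake projective plane with an ample foliation $F$. Then $F^2\in\{1,9\}$ by Lemma \ref{1or9}.
Part (i) follows from Propositions \ref{nine} and \ref{sufficient}.
If $F^2=1$, then $X/F=Y^{(2)}$ has seven nodes and a unique ample foliation by Lemma \ref{seven} and \eqref{TY}, and the quotient is $Z^{(2)}$.
By Lemma \ref{3or7}, this quotient is a K3 surface with seven points of type $A_3$ exactly when $a=7$.
In that case $X$ is radicial over $\bP^2$ by Proposition \ref{a=7}, hence D-affine.
Otherwise $a=3$, and $X$ is not D-affine by Proposition \ref{a=3}. This proves (ii).

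\medskip\noindent
Now let $X$ be a D-affine surface other than $\bP^2$ and $\bP^1\times\bP^1$. By Proposition \ref{fake} it is a fake projective plane with an ample foliation.
We have just seen that either $F^2=9$, or $F^2=1$ and $a=7$. In both cases $X$ is radicial over $\bP^2$.

\medskip\noindent
Finally, the surfaces of Section \ref{ss:9} and Proposition \ref{exX} are D-affine by Proposition \ref{sufficient}. They have $F^2=9$ and $F^2=1$, respectively. \qed

\end{document}
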